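\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\con}[1]{\mathcal{C}_{#1}}
\newcommand{\sa}{\mathrm{SA}}
\newcommand{\blp}{\mathrm{BLP}}
\newcommand{\csp}{\mathrm{CSP}}
\newcommand{\opt}{\operatorname{Opt}}
\newcommand{\val}{\operatorname{Val}}
\newcommand{\ar}{\operatorname{ar}}
\newcommand{\eqone}{\equiv_1}
\newcommand{\mult}[1]{\{\!\{#1\}\!\}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the decomposition theorem for the Sherali-Adams
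relaxation of (Promise Valued) Constraint Satisfaction Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barto, Butti and Dalmau proved that the first Sherali-Adams relaxation of
homomorphism from $\X$ to $\A$ is feasible exactly when $\A$ can be reached
from $\X$ by homomorphisms and fractional isomorphisms, and that three steps
suffice. We give a short, self-contained proof of this theorem, including its
two matrix formulations. The proof rests on one criterion: the relaxation is
feasible if and only if some structure homomorphic to $\A$ is indistinguishable
by colour refinement from a disjoint union of copies of $\X$. One direction
numbers the entries of a table, and the other samples a colour class. The same
criterion gives the characterization of Weisfeiler-Leman invariant CSPs, its
promise valued version, and the decomposition of the higher Sherali-Adams
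levels.
\end{abstract}

\section{Introduction}

\paragraph{Two fractional relaxations.}
The Constraint Satisfaction Problem (CSP) asks whether there is a homomorphism
$\X\to\A$ between two finite relational structures. Replacing values by locally
consistent probability distributions gives a linear program $\sa^1(\X,\A)$, the
first level of the Sherali-Adams hierarchy~\cite{SA}. Isomorphism also has a
linear relaxation, called fractional isomorphism. It holds precisely when the
Weisfeiler-Leman colour refinement procedure fails to tell the two inputs
apart~\cite{Tinhofer,RSU}, a relation denoted by $\eqone$.

The \emph{decomposition theorem} of Barto, Butti and
Dalmau~\cite[Theorem~3]{BBD}, which goes back to~\cite{BD21}, links the two
relaxations. It states that $\sa^1(\X,\A)$ is feasible if and only if some chain
of homomorphisms and $\eqone$-equivalences leads from $\X$ to $\A$, and that the
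chain can always be taken of the form $\X\to\Y_1\eqone\Y_2\to\A$. It also
expresses feasibility by stochastic matrices. As a consequence, $\sa^1$ decides
exactly the CSPs that are invariant under $\eqone$, a class that arises in
distributed computing~\cite{BDdistr}. Valued versions appear in~\cite{BB22,BBD}.

\paragraph{The existing proof.}
The shortest proof that we know of is the one in~\cite{BBD}. To get a solution
from a chain, it represents each step by a pair of stochastic matrices and
multiplies these pairs, tracking how the labels of incidences change under
homomorphisms. The matrices for an $\eqone$-step come from a separate theorem on
fractional isomorphism of relational structures~\cite[Theorem~2]{BBD}, proved by
means of equitable partitions. To get a chain from a solution, it builds a
twisted product in the sense of Kun~\cite{Kun}. This requires a reference tuple
for each element and a permutation for each position of each constraint, chosen
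compatibly with repeated entries. In the valued case, invariance of the optimum
under $\eqone$ is shown by a further argument.

\subsection{Contributions}

\paragraph{1. A short proof of the decomposition theorem.}
Write $m\X$ for the disjoint union of $m$ copies of $\X$. We prove directly from
the definitions (Lemma~\ref{lem:key}) that
\[
 \sa^1(\X,\A)\text{ is feasible}
 \quad\Longleftrightarrow\quad
 m\X\eqone\Y\to\A\ \text{ for some $m\geq1$ and some $\Y$.}
\]
The right-hand side is visibly invariant under $\eqone$, and the left-hand side
visibly passes backwards along homomorphisms. Hence chains of any length need no
further work: no solution is transported across an $\eqone$-step, and no
matrices are composed. The fractional isomorphism theorem is not used. The
structure $\Y$ is written down by numbering the occurrences of each value in the
columns of a table. This rule replaces the reference tuples and the
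permutations, and it respects repeated entries automatically. All five
conditions of the theorem are treated in Theorem~\ref{thm:main}.

\paragraph{2. The consequences, from the same lemma.}
With costs, the lemma becomes an exact formula for the optimum of $\sa^1$
(Lemma~\ref{lem:valued}), and the valued results of~\cite{BBD} can be read off
from it. We also derive the characterization of Weisfeiler-Leman invariant CSPs,
with the pigeonhole principle in place of the Sparse Incomparability Lemma, and
the decomposition of $\sa^k$. The matrix and logical characterizations of
Weisfeiler-Leman equivalence itself \cite[Theorems~2 and~15]{BBD} are neither
used nor reproved.

\paragraph{Related work.}
Theorems~\ref{thm:main}, \ref{thm:csp} and \ref{thm:vdecomp}--\ref{thm:sak} are
due to Barto, Butti and Dalmau; our contribution is the proof. Its ingredients
have the following antecedents. Koetter and Vontobel~\cite{KV,Vontobel} showed
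that rational, locally consistent families of marginals correspond to
configurations on finite covers of a factor graph; see also~\cite{RT}. Our $\Y$
is such a cover, and up to isomorphism it is one of the twisted products
of~\cite{BBD}. Numbering equal letters in order of appearance is the usual
standardization of a word. Averaging \emph{solutions of a linear program} over
colour classes appears in~\cite{GKMS} and in~\cite[Theorem~9]{BBD}. We average a
\emph{homomorphism} instead, which extends the map from covers to marginals
of~\cite{KV,Vontobel} to all structures with the right colours. This extension
is what makes the criterion invariant under $\eqone$.

\paragraph{Paper organisation.}
Section~\ref{sec:prelim} contains the definitions. Section~\ref{sec:crisp}
proves the decomposition theorem and applies it to CSPs.
Sections~\ref{sec:valued} and~\ref{sec:higher} deal with valued structures and
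with higher levels.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
We write $[k]=\{1,\dots,k\}$, and $\mult{\dots}$ denotes a multiset. The entries
of a tuple $\bx$ are $x_1,x_2,\dots$, and maps act on tuples entrywise. A real
matrix is \emph{left stochastic} if its columns are probability distributions.

\paragraph{Relational structures.}
Fix a finite signature $\sigma$ whose symbols have positive arities. A structure
$\X$ has a finite non-empty universe $X$ and a relation
$R^\X\subseteq X^{\ar(R)}$ for each $R\in\sigma$. Its set of \emph{constraints}
is $\con\X=\{R(\bx): R\in\sigma,\ \bx\in R^\X\}$. It has \emph{no repetitions}
if the entries of each constraint are distinct. A \emph{homomorphism}
$h\colon\X\to\A$ is a map $X\to A$ with $h(\bx)\in R^\A$ whenever $\bx\in R^\X$.

The \emph{factor graph} of $\X$ has the elements and the constraints of $\X$ as
its nodes. It joins $R(\bx)$ to each of its entries $x$ by an edge with
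\emph{label} $(S,R)$, where $S=\{i:x_i=x\}$. Thus a label is a pair $(S,R)$ with
$\emptyset\neq S\subseteq[\ar(R)]$.\footnote{The label set of~\cite{BBD}
formally allows $S=\emptyset$, which occurs on no edge. Such labels have to be
left out of Theorem~\ref{thm:main}. If they were used to record non-incidence,
condition~(2) would fail for a directed path on four elements and a one-element
loop, although the path maps to the loop.}
For a label $\ell$, the $X\times\con\X$ matrix $M_\X^\ell$ has entry $1$ at the
edges labelled $\ell$ and entry $0$ elsewhere.

\paragraph{Iterated degree.}
For a node $v$, let $\delta_0(v)$ record whether $v$ is an element or a
constraint, and put
\[
 \delta_{j+1}(v)=\mult{(\ell,\delta_j(w)) : \{v,w\}\text{ is an edge with label }\ell}.
\]
The sequence $\delta(v)=(\delta_0(v),\delta_1(v),\dots)$ is the iterated degree,
or \emph{colour}, of $v$. We write $\X\eqone\Y$ if each colour occurs equally
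often in $\X$ and in $\Y$. In particular, $\Y\eqone m\X$ says that each colour
is $m$ times as frequent in $\Y$ as in $\X$.

The only fact about colours that we need is that refinement stabilizes. The
value $\delta_{j+1}(v)$ determines $\delta_j(v)$: for $j=0$ because the
constraints are the nodes adjacent to an element, and for larger $j$ by
induction. So on the finitely many nodes of two given structures, some
$\delta_j$ separates the same pairs as $\delta$. Comparing the values of
$\delta_{j+1}$ shows that nodes of the same colour have the same multiset of
pairs (label of an incident edge, colour of its other end). For the two kinds of
node, this gives the following.
\begin{itemize}
\item[(C1)] If constraints $R(\bx)$ and $R'(\by)$ have the same colour, then
 $R=R'$ and, for all $i$ and $j$, we have $\delta(x_i)=\delta(y_i)$ and
 $x_i=x_j\Leftrightarrow y_i=y_j$.
\item[(C2)] The number of constraints of a given colour whose $i$th entry is $y$
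 depends only on the colour of $y$.
\end{itemize}

\paragraph{Linear programming relaxations.}
A solution of $\sa^1(\X,\A)$ consists of a probability distribution $p_x$ on $A$
for each $x\in X$ and a probability distribution $p_C$ on $R^\A$ for each
constraint $C=R(\bx)$ of $\X$, such that
\begin{itemize}
\item[(M)] the $i$th marginal of $p_C$ is $p_{x_i}$, for every $i$;
\item[(E)] if $x_i=x_j$, then $a_i=a_j$ for every $\ba$ in the support of $p_C$.
\end{itemize}
Omitting (E) gives the basic relaxation $\blp(\X,\A)$. The solutions of either
system form a polytope with rational vertices. So a feasible system has a
rational solution, and a linear objective attains its minimum at one.

\section{Weisfeiler-Leman Invariant CSPs}\label{sec:crisp}

\subsection{The decomposition theorem}

\begin{lemma}\label{lem:key}
$\sa^1(\X,\A)$ is feasible if and only if $m\X\eqone\Y\to\A$ for some $m\geq1$
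and some structure $\Y$.
\end{lemma}

\begin{proof}
$(\Rightarrow)$ Take a rational solution $p$ with common denominator $m$. The
universe of $\Y$ is the union of the $m$-element sets
\[
 F_x=\{(x,a,t) : a\in A,\ t\in[m\,p_x(a)]\}\qquad(x\in X).
\]
For each constraint $C=R(\bx)$, write a table of $m$ rows in which each tuple
$\ba$ is listed $m\,p_C(\ba)$ times. \emph{In column $i$, replace the $t$th
occurrence of each value $a$ by $(x_i,a,t)$}, and put the resulting rows into
$R^\Y$. The map $h(x,a,t)=a$ restores the original rows, so it is a homomorphism
$\Y\to\A$.

By (M), the new column $i$ lists each element of $F_{x_i}$ exactly once. By (E),
columns $i$ and $j$ are identical if $x_i=x_j$; otherwise they are disjoint. So
each node of $\X$ has $m$ nodes of $\Y$ above it, namely $F_x$ above $x$ and the
rows of the table of $C$ above $C$. The factor graph of $\Y$ has, above each
edge $\{x,C\}$, a perfect matching with the label of that edge, and it has no
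other edges. By induction on $j$, each node of $\Y$ has the same $\delta_j$ as
the node below it. Hence $\Y\eqone m\X$.

$(\Leftarrow)$ Let $h\colon\Y\to\A$ be a homomorphism. For a node $v$ of $\X$,
let $K_v$ be the non-empty set of nodes of $\Y$ with the colour of $v$. For
$x\in X$, let $p_x$ be the distribution of $h(y)$, where $y$ is uniform in
$K_x$. For $C=R(\bx)$, let $p_C$ be the distribution of $h(\by)$, where $R(\by)$
is uniform in $K_C$. By (C1), $p_C$ is a distribution on $R^\A$ that satisfies
(E), and $y_i\in K_{x_i}$. By (C2), every element of $K_{x_i}$ is the $i$th
entry of equally many members of $K_C$. So $y_i$ is uniform in $K_{x_i}$, which
gives (M).
\end{proof}

\begin{theorem}[{\cite[Theorem~3]{BBD}}]\label{thm:main}
For $\sigma$-structures $\X$ and $\A$, the following are equivalent:
\begin{enumerate}
\item $\sa^1(\X,\A)$ is feasible;
\item some left stochastic matrices $P$ and $Q$ satisfy
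 $PM_\X^{(S,R)}\leq\sum_{S'\supseteq S}M_\A^{(S',R)}Q$ for all labels $(S,R)$;
\item there is a chain $\X=\Y_0,\Y_1,\dots,\Y_n=\A$ in which $\Y_i\to\Y_{i+1}$
 or $\Y_i\eqone\Y_{i+1}$ for each $i<n$;
\item $\X\to\Y_1\eqone\Y_2\to\A$ for some structures $\Y_1$ and $\Y_2$.
\end{enumerate}
When $\X$ and $\A$ have no repetitions, these are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{4}
\item some left stochastic matrices $P$ and $Q$ satisfy
 $PM_\X^\ell=M_\A^\ell Q$ for all labels $\ell$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(4)$ is Lemma~\ref{lem:key} together with $\X\to m\X$, and
$(4)\Rightarrow(3)$ is immediate.

$(3)\Rightarrow(1)$. Call $\Z$ \emph{feasible} if $\sa^1(\Z,\A)$ is. By
Lemma~\ref{lem:key}, $\A$ is feasible, and feasibility depends only on the
$\eqone$-class of $\Z$. If $g\colon\Z\to\Z'$ is a homomorphism and $\Z'$ is
feasible, then so is $\Z$: give $z$ and $R(\mathbf z)$ the distributions of
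$g(z)$ and $R(g(\mathbf z))$. Thus feasibility travels along the chain from $\A$
back to $\X$.

$(1)\Leftrightarrow(2)$. Read the columns of $P$ as distributions $p_x$ on $A$,
and those of $Q$ as distributions $p_C$ on $\con\A$, viewing each $R^\A$ as a
subset of $\con\A$. For $\ell=(S,R)$ and $a\in A$, put
\[
 D_{\ell,a}=\{R(\ba)\in\con\A : a_i=a\text{ for all }i\in S\}.
\]
The $(a,C)$ entry on the right of (2) is $p_C(D_{\ell,a})$. The entry on the
left is $p_x(a)$ if there is an edge $\{x,C\}$ labelled $\ell$ (there is at most
one), and it is $0$ otherwise. So (2) says that
\begin{equation}\label{eq:edge}
 p_x(a)\leq p_C(D_{\ell,a})\qquad\text{for each edge $\{x,C\}$, with label $\ell$, and each $a\in A$.}
\end{equation}
For a fixed edge, the sets $D_{\ell,a}$ are disjoint and the numbers $p_x(a)$
sum to $1$. Hence \eqref{eq:edge} can hold only with equality, and with $p_C$
concentrated on $\bigcup_a D_{\ell,a}$. It therefore says that $p_C$ lives on
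tuples of $R^\A$ that are constant on the positions of $x$, and that this
constant has distribution $p_x$. These are conditions (E) and (M).

$(2)\Leftrightarrow(5)$. Without repetitions, $M_\X^{(S,R)}$ and $M_\A^{(S,R)}$
vanish for $|S|>1$, so (2) reads $PM_\X^\ell\leq M_\A^\ell Q$. We have just seen
that this forces equality in column $C$ if $C$ lies on an edge labelled
$\ell=(S,R)$. For any other $C$, either $|S|>1$ or the symbol of $C$ is not $R$.
In both cases $p_C(D_{\ell,a})=0$, so both sides are zero.
\end{proof}

\subsection{Characterizing Weisfeiler-Leman invariant CSPs}

Let $\csp(\A)$ be the class of structures homomorphic to $\A$. A relaxation
\emph{decides} $\csp(\A)$ if it is feasible only for members of this class. A
\emph{polymorphism} of $\A$ is a homomorphism from a direct power $\A^m$ to
$\A$. It is \emph{symmetric} if its value depends only on the multiset of its
arguments.

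\begin{theorem}[{\cite[Theorem~4]{BBD}}]\label{thm:csp}
For a $\sigma$-structure $\A$, the following are equivalent:
\begin{enumerate}
\item $\csp(\A)$ is closed under $\eqone$;
\item $\sa^1$ decides $\csp(\A)$;
\item $\blp$ decides $\csp(\A)$;
\item $\A$ has a symmetric polymorphism of each arity.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Leftrightarrow(2)$. If $\sa^1(\X,\A)$ is feasible, Lemma~\ref{lem:key}
gives $m\X\eqone\Y\to\A$, so (1) yields $\X\to m\X\to\A$. Conversely, if
$\X\eqone\Y\to\A$, the lemma shows that $\sa^1(\X,\A)$ is feasible, so (2)
yields $\X\to\A$.

$(2)\Leftrightarrow(3)$. Since $\sa^1$ is the tighter relaxation, (3) implies
(2). For the converse we use a standard blow-up. Suppose that $\blp(\X,\A)$ is
feasible, and let $r$ be the largest arity. Let $\X'$ have universe
$X\times[r|A|]$, and a constraint $R((x_1,k_1),\dots,(x_s,k_s))$ whenever
$\bx\in R^\X$ and the $k_i$ are distinct. Copy the $\blp$ solution along the
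projection $\X'\to\X$. As $\X'$ has no repetitions, the result solves
$\sa^1(\X',\A)$, so there is a homomorphism $g\colon\X'\to\A$. By the pigeonhole
principle, for each $x$ some value $h(x)$ equals $g(x,k)$ for at least $r$
indices $k$. Given $\bx\in R^\X$, choose distinct $k_i$ with $g(x_i,k_i)=h(x_i)$
one at a time. This shows that $h(\bx)\in R^\A$.

$(3)\Leftrightarrow(4)$. This is known~\cite{KOTYZ}, and we recall the argument.
Let $\mathbf M_m$ be the structure on the multisets of size $m$ over $A$ whose
$R$-tuples are the tuples of columns of the tables with $m$ rows from $R^\A$.
Then $\blp(\X,\A)$ has a solution with denominator $m$ if and only if
$\X\to\mathbf M_m$. Moreover, a homomorphism $\mathbf M_m\to\A$ is the same
thing as a symmetric polymorphism of arity $m$. So both (3) and (4) say that
$\mathbf M_m\to\A$ for all $m$.
\end{proof}

\section{Weisfeiler-Leman Invariant Promise Valued CSPs}\label{sec:valued}

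\subsection{Promise Valued CSPs}

A \emph{valued structure} $\A$ interprets each symbol $R$ as a cost function
$R^\A\colon A^{\ar(R)}\to\mathbb Q\cup\{\infty\}$. An \emph{instance} $\X$ is a
valued structure whose values are finite and non-negative. Its constraints are
the expressions $C=R(\bx)$ of positive \emph{weight} $w_C=R^\X(\bx)$. The weight
is appended to the label of each edge at $C$, so constraints of equal colour
have equal weight. For $h\colon X\to A$, put
\[
 \val(\X,\A,h)=\sum_{C=R(\bx)}w_C\,R^\A(h(\bx)),\qquad
 \opt(\X,\A)=\min_h\val(\X,\A,h).
\]
In $\sa^1(\X,\A)$, each $p_C$ is now a distribution on the tuples of finite
cost, still subject to (M) and (E). The \emph{value} of a solution $p$ is
$\sum_{C=R(\bx)}w_C\,\mathbb E_{\ba\sim p_C}R^\A(\ba)$. The least value is
denoted $\opt^{\sa^1}(\X,\A)$, and it is $\infty$ if there is no solution.

\subsection{The decomposition theorem for valued structures}

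\begin{lemma}\label{lem:valued}
For every instance $\X$ and every valued structure $\A$,
\[
 \opt^{\sa^1}(\X,\A)=\min\Bigl\{\tfrac1m\opt(\Y,\A) : m\geq1,\ \Y\eqone m\X\Bigr\}.
\]
\end{lemma}

\begin{proof}
We use the two constructions from Lemma~\ref{lem:key}. Given an optimal rational
solution $p$, build $\Y$ and $h$, giving the weight $w_C$ to each row of the
table of $C$. Labels are still preserved, so $\Y\eqone m\X$. Summing over the
rows shows that $\val(\Y,\A,h)$ is $m$ times the value of $p$.

Conversely, let $\Y\eqone m\X$ and let $h\colon Y\to A$ have finite value.
Sampling the colour classes gives a solution $p$. Consider a colour shared by
$n$ constraints of $\X$, and hence by $mn$ constraints of $\Y$, all of weight
$w$. Let $c$ be the average cost of the images under $h$ of these $mn$
constraints. The colour contributes $nwc$ to the value of $p$ and $mnwc$ to
$\val(\Y,\A,h)$. So $p$ has value $\val(\Y,\A,h)/m$. In particular, if there is
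no solution, then both sides of the formula are $\infty$.
\end{proof}

Following~\cite{CRZ,BBD}, write $\X\to_{df}\Y$ if there is a random map
$f\colon X\to Y$ such that
$\mathbb E_f\sum_{\bx:f(\bx)=\by}R^\X(\bx)\leq R^\Y(\by)$ for all $R$ and $\by$.

\begin{theorem}[{\cite[Theorem~8]{BBD}}]\label{thm:vdecomp}
For every instance $\X$ and every valued structure $\A$, there are instances
$\Y_1$ and $\Y_2$ with $\X\to_{df}\Y_1\eqone\Y_2$ and
$\opt(\Y_2,\A)=\opt^{\sa^1}(\X,\A)$.
\end{theorem}

\begin{proof}
Let $m$ and $\Y$ attain the minimum in Lemma~\ref{lem:valued}. Obtain $\Y_1$
from $m\X$ and $\Y_2$ from $\Y$ by dividing all weights by $m$. The embedding of
$\X$ as a uniformly random copy witnesses $\X\to_{df}\Y_1$.
\end{proof}

\subsection{Characterizing Weisfeiler-Leman invariant PVCSPs}

For a pair $(\A,\B)$ of valued structures, condition (1) below defines closure
of the Promise Valued CSP over $(\A,\B)$ under $\eqone$. Condition (2) defines
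what it means for $\sa^1$ to decide this problem.

\begin{theorem}[{\cite[Theorem~9]{BBD}}]\label{thm:pvcsp}
For valued structures $\A$ and $\B$, the following are equivalent:
\begin{enumerate}
\item $\opt(\X,\B)\leq\opt(\Y,\A)$ for all instances $\X\eqone\Y$;
\item $\opt(\X,\B)\leq\opt^{\sa^1}(\X,\A)$ for all instances $\X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\opt(m\X,\B)=m\opt(\X,\B)$, Lemma~\ref{lem:valued} turns (2) into the
statement that $\opt(m\X,\B)\leq\opt(\Y,\A)$ whenever $m\X\eqone\Y$. This is a
special case of (1), and for $m=1$ it is (1).
\end{proof}

\section{Hierarchies of relaxations}\label{sec:higher}

We return to relational structures. A solution of $\sa^k(\X,\A)$ has a
distribution $p_V$ on the maps $V\to A$ for each $V\subseteq X$ with
$1\leq|V|\leq k$. It also has, for each constraint $C=R(\bx)$, a distribution
$p_C$ on the maps $f$ from the set of entries of $\bx$ to $A$ that satisfy
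$f(\bx)\in R^\A$. Restricting any of these random maps to a subset $U$ of its
domain, with $1\leq|U|\leq k$, must give the distribution $p_U$.

The structure $\A^{*_k}$ of~\cite{BD21,BBD} has one \emph{sort} $A^j$ for each
$j\in[k]$, and one sort for each $R\in\sigma$, consisting of the $R$-constraints
of $\A$. Its universe is the disjoint union of the sorts. A sort whose members
have $r$ entries carries two kinds of relation. For each $S\subseteq[r]$, a
unary relation holds the members whose entries agree on $S$. For each
$\bi\in[r]^n$ with $n\in[k]$, a binary relation holds the pairs $(u,\pi_\bi u)$,
where $\pi_\bi u$ is the tuple of entries of $u$ in the positions $\bi$.

\begin{theorem}[{\cite[Theorem~13]{BBD}}]\label{thm:sak}
For $\sigma$-structures $\X$ and $\A$ and $k\geq1$, the following are
equivalent:
\begin{enumerate}
\item $\sa^k(\X,\A)$ is feasible;
\item a chain of homomorphisms and $\eqone$-equivalences leads from $\X^{*_k}$
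 to $\A^{*_k}$;
\item $\X^{*_k}\to\Y_1\eqone\Y_2\to\A^{*_k}$ for some structures $\Y_1$ and
 $\Y_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, it suffices to match the solutions of $\sa^k(\X,\A)$
with those of $\sa^1(\X^{*_k},\A^{*_k})$. The correspondence is that
of~\cite[Lemma~12]{BBD}, and we verify it here.

Each relation of $\A^{*_k}$ is unary or is the graph of a function. So a
solution of the second system is determined by its distributions $q_u$, where
$u$ ranges over the elements of $\X^{*_k}$. The unary relations say exactly that
$q_u$ is the distribution of $f(u)$ for a random map $f$ from the entries of $u$
to $A$, with $f(u)\in\con\A$ when $u$ is a constraint. The binary relations say
that $\pi_\bi$ carries $q_u$ to $q_{\pi_\bi u}$. Condition (E) adds nothing,
because $\pi_\bi u=u$ implies $\pi_\bi f(u)=f(u)$.

Two tuples with the same set $V$ of entries are projections of each other, so
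they give the same distribution of $f$, which we call $p_V$. Let $p_C$ be the
distribution of $f$ for $u=C$. The conditions on the maps $\pi_\bi$ are then the
restriction conditions of $\sa^k(\X,\A)$. Conversely, a solution $p$ of
$\sa^k(\X,\A)$ defines such a family $q$, by letting $q_u$ be the distribution
of $f(u)$.
\end{proof}

\end{document}
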